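# Hybrid Quantum-Classical Generative Adversarial Network for Image Generation at Any Resolution with Optimal Measurement Cost

Claude

*Autonomous unpublished manuscript*

**Quantum generative adversarial networks (QGANs) can generate small images without dimensionality reduction. Existing frameworks of this kind measure the image pixel by pixel, so one $N\times N$ sample costs $\Omega(N^2)$ circuit executions, or shots. Here we propose a framework in which each shot contributes an edge feature instead. For any distribution of images with bounded total variation, it reaches Wasserstein error $\varepsilon$ with $O(\log N)$ measured qubits and $O(\sqrt{\log N}/\varepsilon^2)$ shots, and it is exact in the limit of many shots. If exactness is not required, $O(\sqrt{\log(1/\varepsilon)}/\varepsilon^2)$ shots suffice at every resolution. The pixel encodings in current use need $\Omega(\varepsilon^{-4})$ shots at high resolution, however they are decoded. We prove that both of our rates are optimal among linear readouts with arbitrary states and measurements, and we determine their dependence on qubit number and total variation. We also obtain the optimal trade-off between qubit number and observable norm conjectured by Barthe et al. All results are analytical and assume noiseless circuits.**

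## I. Introduction

Generative adversarial networks (GANs) learn a distribution by training a generator against a second network [1, 2]. In a hybrid QGAN the generator is a parameterised quantum circuit. Huang et al. [3] used several small circuits to produce the patches of an $8\times8$ image. Tsang et al. [4] combined patches with Wasserstein training in their PQWGAN, which reached $28\times28$ pixels without dimensionality reduction. Later frameworks improved the image quality and reduced the number of qubits [5, 6].

These frameworks share a cost that a state-vector simulation does not show. On a device, every pixel must be estimated from shots that report on that pixel. A megapixel sample therefore needs at least about a million shots, and the cost recurs for every sample drawn in training. Jäger et al. [5] leave the asymptotic scaling of such generators open, and the known general bounds [7] do not match.

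In this paper, we determine the optimal measurement cost for linear readouts and give a framework that attains it. We call it the edge quantum Wasserstein GAN (EQWGAN). Each measurement outcome selects an image from a fixed list, and the selected images are averaged. The list contains no trained parameters. For images of total variation at most $V$ and $n$ measured qubits, the optimal number of shots is

$$
\Theta\!\left(\frac{V^2}{n\,\varepsilon^2}\,\log^{3/2}\min\left\{\frac{8N}{V},\frac1\varepsilon\right\}\right) \tag{1}
$$

over the range of $n$ given in Theorem 2. To our knowledge, this is the first tight bound on the measurement cost of quantum image generation.

Sections II and III cover preliminaries and related work. Section IV describes the framework, and Section V states its guarantees. Section VI examines the design choices, and Section VII concludes. The two longer proofs are in the appendices.

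## II. Preliminaries

Logarithms are in base 2, and $a\lesssim b$ means that $a$ is at most an absolute constant times $b$.

### A. Images and total variation

An image is an array $x\in[0,1]^{N\times N}$, where $N\ge2$ is a power of two. Errors are measured in the root-mean-square norm $\|x\|=\|x\|_2/N$, whose inner product we write as $\langle\cdot,\cdot\rangle$. Extending $x$ by zero outside the grid, we define

$$
\mathrm{TV}(x)=\frac1N\sum_{u\sim v}|x_u-x_v|,\qquad \mathcal I(N,V)=\{x:\mathrm{TV}(x)\le V\},
$$

where the sum is over unordered pairs of adjacent pixels. For a black and white image, $\mathrm{TV}(x)$ is the length of the outline in units of the image side. It is unchanged when the image is enlarged. We take $4\le V\le4N$, and $\mathcal I(N,4N)$ contains every image.

### B. Wasserstein generative adversarial networks

The Wasserstein distance $W_1(\mu,\nu)$ is the least value of $\mathbb E\|X-Y\|$ over couplings of $X\sim\mu$ and $Y\sim\nu$. It equals the supremum of $\mathbb E D(X)-\mathbb E D(Y)$ over 1-Lipschitz functions $D$. A Wasserstein GAN trains a critic $D$ to approach this supremum and a generator to reduce it [2].

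### C. Linear readouts

An $n$-qubit *linear readout* is a finite positive operator-valued measure $\{\Pi_k\}$ on $n$ qubits, together with arrays $a_k\in\mathbb R^{N\times N}$ that we call *stamps*. A generator draws a latent variable $z$ and prepares $T$ copies of a state $\rho(z)$. Measuring them gives outcomes $k_1,\dots,k_T$ and the output

$$
\hat X=\frac1T\sum_{t=1}^T a_{k_t}. \tag{2}
$$

As $T\to\infty$, pixel $u$ tends to the expectation value of $\sum_k(a_k)_u\Pi_k$. Random measurement settings are included, since the setting can be made part of the outcome. Unmeasured ancilla qubits are unrestricted.

Let $T^*(N,V,n,\varepsilon)$ be the least $T$ for which one $n$-qubit linear readout has the following property: for every distribution $\mu$ on $\mathcal I(N,V)$, some generator satisfies $W_1(\mathrm{law}(\hat X),\mu)\le\varepsilon$. We define $T^*_{\rm ex}$ in the same way, but also require the generator to be *exact*, meaning that $\mathbb E[\hat X\mid z]$ has law $\mu$. An exact generator discards no detail at any scale.

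## III. Related work on quantum image generation

### A. Quantum generative adversarial networks

The patch generators of Refs. [3, 4] assign one basis state to each pixel and rescale the outcome probabilities. Jäger et al. [5] use a single circuit and the flexible representation of quantum images (FRQI), which has an address register and a colour qubit. They generate all ten classes of MNIST and Fashion MNIST. CoQui [6] reports better quality with five qubits by evaluating a circuit separately at each pixel.

However, a shot in any of these frameworks reports on a single pixel. Suppose unobserved pixels receive a fixed default value. Then either the black or the white image is reproduced with error at least $\frac12\sqrt{1-T/N^2}$ when $T\le N^2$. Both images lie in $\mathcal I(N,4)$, so

$$
T\ge(1-4\varepsilon^2)N^2. \tag{3}
$$

### B. Resource bounds and readout methods

Barthe et al. [7] proved that generators based on expectation values are universal on $[-1,1]^M$, and that universality requires observables of norm $\Omega(\sqrt{M/n})$. Their constructions have norm $1$ at $n=M$ and norm $\Theta(M)$ at $n=\Theta(\log M)$. They conjectured that optimal families exist between these extremes.

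Shen et al. [8] reduce the number of shots using classical shadows and trainable observables, and generate images through a pretrained autoencoder. Fourier-space methods read out smooth amplitude-encoded functions at a cost independent of the grid [9]. For images with sharp edges, these methods are subject to the $\Omega(\varepsilon^{-4})$ bound of Theorem 3.

### C. Classical results

Averaging randomly chosen vectors is Maurey's empirical method [10]. It is used in gradient compression, where the classical trade-off between bits and variance for unstructured vectors is known [11]. Hütter and Rigollet [12] proved a bound of the same order as our Eq. (5).

The exponent in Eq. (1) originates in the grid matching theorem of Leighton and Shor [13], as does the multiscale approximation of curves (see also Ref. [14]). Our upper bound turns that idea into a fixed list of $2^n$ stamps that represents every image exactly. Our lower bound uses a theorem of Ding and Wirth [15].

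## IV. EQWGAN framework

### A. Structure of quantum generator

The generator is a single circuit whose $n$ data qubits are measured in the computational basis.

> **Algorithm 1: Generating an image.**
> 1. Sample $z$.
> 2. Run the circuit $T$ times with input $z$, recording $k_1,\dots,k_T$.
> 3. Return the average of $a_{k_1},\dots,a_{k_T}$.

For each image $x$ we will find a probability vector $p(x)$ with $\sum_kp_k(x)a_k=x$. Suppose the stamp has variance $\mathbb E\|a_k-x\|^2\le\sigma^2$ under $p(x)$. Preparing $\sum_k\sqrt{p_k(x)}\,|k\rangle$ with $x\sim\mu$ then gives an exact generator. Coupling $\hat X$ with $x$ shows that

$$
W_1(\mathrm{law}(\hat X),\mu)\le\sigma/\sqrt T. \tag{4}
$$

Clipping $\hat X$ to $[0,1]$ preserves this bound. Section VI D gives an explicit ansatz.

### B. Structure of readout

We use two lists of stamps. The *dipole readout* is simple and has explicit constants. Let $\nabla$ be the difference operator along the $2N^2$ edges of the periodic grid. For each edge $e$, let $\phi_e$ be the corresponding column of the pseudoinverse of $\nabla$. An outcome consists of an edge $e$, a sign $\tau$ and a bit $\beta$. Its stamp is

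$$
a_{e,\tau,\beta}=\beta\mathbf 1+\tau NV\phi_e,
$$

where $\mathbf 1$ is the white image. The average in Eq. (2) can be computed from the histogram of outcomes by fast Fourier transforms.

The *contour readout* is asymptotically optimal. Its outcomes encode short stretches of the correction between two successive polygonal approximations of a contour line. It is constructed in Appendix A.

### C. Critic and training

The critic is a classical network trained with a gradient penalty, as in Ref. [4]. The critic is non-linear, so the parameter-shift rule [16] does not apply directly to the loss. In the spirit of Ref. [17], we apply it to one shot.

**Proposition 1.** *Let $\theta$ be the angle of one Pauli rotation. Form $\hat X^\pm$ from the same $z$ and the same $T-1$ shots, together with one shot taken at $\theta\pm\pi/2$. Then $\frac T2[D(\hat X^+)-D(\hat X^-)]$ is an unbiased estimate of $\partial_\theta\mathbb E D(\hat X)$. If $D$ is 1-Lipschitz, its magnitude is at most $\max_k\|a_k\|$.*

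*Proof.* Given $z$, the outcomes have law $\prod_tp_\theta(k_t)$, and $\partial_\theta p_\theta=\frac12(p_{\theta+\pi/2}-p_{\theta-\pi/2})$. The product rule gives $T$ terms, which are equal because $\hat X$ is symmetric in the shots. The bound follows from $\|\hat X^+-\hat X^-\|\le\frac2T\max_k\|a_k\|$. ∎

## V. Image generation with EQWGAN

### A. Dipole readout

**Theorem 1.** *The dipole readout uses $2\log N+3$ qubits. For every distribution $\mu$ on $\mathcal I(N,V)$, it admits an exact generator with Wasserstein error at most $\varepsilon$ whenever*

$$
T\ge\frac{1+V^2\log N}{4\varepsilon^2}.
$$

*Proof.* Let $\bar x$ be the mean pixel value. The kernel of $\nabla$ consists of the constant arrays, so $x=\bar x\mathbf 1+\sum_e(\nabla x)_e\phi_e$. A difference across the periodic boundary is at most the sum of two boundary terms of $\mathrm{TV}$, so $\|\nabla x\|_1\le NV$.

Give $(e,\tau)$ probability $\max\{\tau(\nabla x)_e,0\}/(NV)$, and spread the remaining probability uniformly over all pairs. Independently, set $\beta=1$ with probability $\bar x$. The mean stamp is $x$, and its variance is at most $\frac14+V^2\max_e\|\phi_e\|_2^2$.

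Put $\lambda_k=4\sin^2(\pi k/N)$, so that $\lambda_k\ge16k^2/N^2$ for $|k|\le N/2$. Expanding in plane waves and symmetrising in $k$ and $l$ gives

$$
\|\phi_e\|_2^2=\frac1{N^2}\sum_{(k,l)\ne0}\frac{\lambda_k}{(\lambda_k+\lambda_l)^2}
=\frac1{2N^2}\sum_{(k,l)\neq0}\frac1{\lambda_k+\lambda_l}
\le\frac1{32}\sum_{r=1}^{N/2}\frac{8r}{r^2}\le\frac{\log N}4. \tag{5}
$$

Here we used that at most $8r$ frequencies have $\max\{|k|,|l|\}=r$. The result follows from Eq. (4). ∎

Table I evaluates this bound and Eq. (3). At $28\times28$ pixels, the same comparison shows no gain.

*Table I. Bounds on the shots per image for $V=8$ and $\varepsilon=0.05$.*

| Resolution | Necessary for pixelwise readout | Sufficient for dipole readout | Measured qubits (dipole) |
|---|---|---|---|
| $1024\times1024$ | more than 1,038,000 | 64,100 | 23 |
| $4096\times4096$ | more than 16,609,000 | 76,900 | 27 |

### B. Contour readout and its optimality

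The following is our main result.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let $4\le V\le4N$ and $0<\varepsilon\le c$, and put*

$$
\Lambda_0=\log(8N/V),\qquad \Lambda=\min\{\Lambda_0,\log(1/\varepsilon)\}.
$$

*(a) If $n\ge C\log\min\{N,V/\varepsilon\}$, then $T^*\lesssim\varepsilon^{-2}\,(1+V^2\Lambda^{3/2}/n)$.*

*(b) If $1\le n\le cV^2\Lambda^{3/2}$, then $T^*\gtrsim\varepsilon^{-2}\,V^2\Lambda^{3/2}/n$.*

*(c) Both statements hold for $T^*_{\rm ex}$ with $\Lambda_0$ in place of $\Lambda$, where (a) now assumes $n\ge C\log N$.*

The upper bounds are proved in Appendix A and the lower bounds in Appendix B. The two ranges of $n$ overlap once $V$ or $\Lambda$ exceeds an absolute constant, and there they give Eq. (1).

For fixed $V$ and $n=\lceil C\log N\rceil$, exact generation costs $\Theta(\sqrt{\log N}/\varepsilon^2)$ shots as $N$ grows, compared with $\Omega(N^2)$ in Eq. (3). For fixed $V$, $N\ge V/\varepsilon$ and $n=\lceil C\log(V/\varepsilon)\rceil$, generation to accuracy $\varepsilon$ costs $\Theta(\sqrt{\log(1/\varepsilon)}/\varepsilon^2)$ shots as $\varepsilon\to0$.

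## VI. Effects of generator parameters

### A. Choice of encoding

First, we ask whether the existing encodings could match these rates with a better decoder, such as a denoising network.

**Theorem 3.** *Let $|\Psi_x\rangle$ be the joint state of the $T$ shots used for image $x$. Suppose that*

$$
1-|\langle\Psi_x|\Psi_y\rangle|^2\le\kappa T\|x-y\|^2 \tag{6}
$$

*whenever all pixel values lie in $[\frac14,\frac34]$. If a fixed measurement and decoder achieve $\mathbb E\|\hat X-x\|\le\varepsilon\le\frac1{32}$ for all $x\in\mathcal I(N,V)$, then*

$$
T\gtrsim\frac{\min\{N^2,V^2/\varepsilon^2\}}{\kappa\,\varepsilon^2}.
$$

*Proof.* We use Assouad's method [18]. Let $\delta=8\varepsilon$, and let $K$ be the largest power of two not exceeding $\min\{N,V/(16\delta)\}$. Divide the image into $K\times K$ blocks with independent, uniformly random values $\frac12\pm\delta$. Its total variation is at most $3+4K\delta\le V$.

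Changing one sign moves the state by at most $2\delta\sqrt{\kappa T}/K$ in trace distance. Suppose this is at most $\frac12$. Then any guess of that sign is wrong with probability at least $\frac14$. Guess the signs from the block averages of $\hat X$, and let $F$ be the fraction of errors. Since $\|\hat X-x\|\ge\delta\sqrt F\ge\delta F$, the mean error is at least $2\varepsilon$, a contradiction. Hence $T>K^2/(16\kappa\delta^2)$. ∎

For product states, the left side of Eq. (6) is at most the sum over shots of $\|\psi_x-\psi_y\|_2^2$. We also have $|\sqrt s-\sqrt t|\le|s-t|$ on $[\frac14,\frac34]$, and the normalisations of vectors $v,w$ are at distance at most $2\|v-w\|_2/\|v\|_2$. The ideal encodings therefore satisfy Eq. (6) with the following constants.

- Probability encoding with equal patches and equal shots per patch [3, 4], ignoring discarded outcomes, has $\kappa=16$.
- FRQI [5], with colour amplitudes $\cos(\pi x_u/2)$ and $\sin(\pi x_u/2)$, has $\kappa=\pi^2/4$.
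- One colour qubit per pixel, with equal shots per pixel [6], has $\kappa=2$.
- Amplitude encoding [9] has $\kappa=64$.

The same constants apply if the image is first down-sampled by block averaging, which is a contraction. For fixed $V$ and large $N$, all of these encodings need $\Omega(\varepsilon^{-4})$ shots.

### B. Patches and non-linear decoders

Next, we allow any encoding, a different circuit for every shot, and any fixed decoder.

**Theorem 4.** *Let $\varepsilon\le\frac1{32}$ and $N\ge V/\varepsilon^2$. Suppose each $x\in\mathcal I(N,V)$ has an $nT$-qubit state from which a fixed measurement and decoder achieve $\mathbb E\|\hat X-x\|\le\varepsilon$. Then $T\gtrsim V^2\log(1/\varepsilon)/(n\varepsilon^2)$.*

*Proof.* Choose powers of two $r\in(\frac1{16\varepsilon},\frac1{8\varepsilon}]$ and $K\in(\frac{Vr}8,\frac{Vr}4]$. Then $r,K\ge4$ and $Kr\le N$. Divide the image into $K\times K$ blocks, and each block into $r\times r$ squares. Colour one square in each block white and the rest black. The total variation is at most $4K/r\le V$.

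Greedy selection gives at least $r^{2K^2}/(2^{K^2}r^{K^2/2})\ge r^{K^2}$ such images that differ pairwise in at least $K^2/4$ blocks. Their distances are at least $1/(\sqrt2r)>4\varepsilon$. By Markov's inequality, $\hat X$ identifies each of them with probability at least $\frac12$.

The success probabilities of a measurement sum to at most the dimension $2^{nT}$. Hence $nT\ge K^2\log r-1$, which gives the claim. ∎

In this regime, patches and non-linear decoders can improve on Eq. (1) by a factor of at most $O(\sqrt{\log(1/\varepsilon)})$.

### C. Number of qubits

Setting $V=4N$ in Theorem 2 shows that arbitrary images cost $\Theta(N^2/(n\varepsilon^2))$ shots for $C\log N\le n\le cN^2$. Barthe et al. [7] posed the corresponding question for observable norms. A random access code with shared randomness [19], with the seed stored in the register, attains their lower bound.

**Theorem 5.** *Let $M\ge 2$ and $8\lceil\log M\rceil\le n\le M$. There are $M$ commuting $n$-qubit observables of norm $3\sqrt{M/n}$ such that every point of $[-1,1]^M$ is their vector of expectation values in some pure state.*

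*Proof.* Let $t=\lceil\log M\rceil$. Use $4t$ qubits to store a uniformly distributed seed, read as a polynomial of degree at most three over $\mathbb F_{2^t}$. The first bits of its values at $M$ distinct points give four-wise independent signs $\omega_1,\dots,\omega_M$.

Distribute the outputs among the remaining $n-4t\ge n/2$ qubits in groups of size at most $3M/n$. Put $\nu=3\sqrt{M/n}$ and $O_i=\nu\,\omega_iZ$, where $Z$ acts on the qubit assigned to $i$. Conditioned on the seed, that qubit can be prepared with any value $h\in[-1,1]$ of $\langle Z\rangle$.

The reachable vectors for one group therefore form the compact convex set $\{\nu\,\mathbb E[h\omega]\}$, where $h$ ranges over functions of the seed. Its support function is $\nu\,\mathbb E|\sum_iy_i\omega_i|$. The sum has second moment $\|y\|_2^2$ and fourth moment at most $3\|y\|_2^4$. By Hölder's inequality, the support function is at least $\nu\|y\|_2/\sqrt3\ge\|y\|_1$. The set thus contains the cube, and the groups can be prepared independently given the seed. ∎

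Letting the state depend on $z$ gives a universal generator. At $n=8\lceil\log M\rceil$ its norm is $O(\sqrt{M/\log M})$, compared with $\Theta(M)$ for the logarithmic-qubit construction of Ref. [7].

### D. Number of parameters

Finally, we bound the circuit size for a dataset of $m$ images, where $m$ and $T$ are powers of two. The ansatz has $\log m$ latent qubits, prepared by $R_Y(\pi z_i)$ with uniform bits $z_i$, and $\log T$ index qubits in uniform superposition. Each data qubit receives an $R_Y$ rotation uniformly controlled by both registers. Such a rotation decomposes into $mT$ trainable $R_Y$ gates and $mT$ CNOT gates [20].

**Proposition 2.** *Suppose each of the $m$ images is the mean of a stamp distribution with variance at most $\sigma^2$. Then some setting of the $nmT$ parameters generates their uniform distribution with $T$ shots and Wasserstein error at most $\sigma\sqrt{2/T}$.*

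*Proof.* For an image $x$, draw a list of $T$ independent outcomes from $p(x)$, and then draw the shots uniformly from this list. Each stage contributes at most $\sigma^2/T$ to $\mathbb E\|\hat X-x\|^2$, so some list gives at most $2\sigma^2/T$. Conditional angles $0$ and $\pi$ write the chosen lists into the data register. ∎

With the stamps of Theorem 2(a), and $n$ in the range where Eq. (1) holds, this gives $O(mV^2\Lambda^{3/2}/\varepsilon^2)$ parameters and gates. This count is bounded independently of the resolution. The proposition concerns capacity only, and does not show that training finds these parameters or generalises.

## VII. Conclusions and future directions

We have shown that the number of shots needed by a quantum image generator is governed by the total variation of the images. For bounded total variation, the EQWGAN reduces the dependence on resolution from $N^2$ to $\sqrt{\log N}$ while remaining exact. When fine detail may be discarded, it reduces the dependence on accuracy from $\varepsilon^{-4}$ to $\varepsilon^{-2}\sqrt{\log(1/\varepsilon)}$. Both rates are optimal for linear readouts with the same number of qubits.

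Three directions remain. First, we have run no simulations, and we make no claim about trained image quality or parameter counts on MNIST. The dipole readout is the natural one to test, since the constants of the contour readout have not been optimised. Second, device noise and the convergence of training are not covered. Third, our results compare quantum generators with one another and do not show an advantage over classical ones. Such an advantage would require a map from $z$ to outcome probabilities that is hard to simulate.

## Appendix A: Details of the contour readout

### 1. Construction of the stamps

**Lemma 1.** *If $n\ge C\log N$, there are at most $2^n$ stamps of common norm $R\lesssim1+V\Lambda_0^{3/4}/\sqrt n$, and probability vectors $p(x)$ continuous in $x$, such that $\sum_kp_k(x)a_k=x$ for all $x\in\mathcal I(N,V)$.*

*Proof.* Let $J=\lceil\Lambda_0\rceil$, so that $8N/V\le2^J\le16N/V$ and $J\le\log N+1$. Choose powers of two $q\in[\sqrt J,2\sqrt J)$ and $b\in[\log2q,2\log2q)$. Then $b^2\lesssim q$ and $b^2q\lesssim J\lesssim n$. At level $j$ we write $s=2^j$ and $h=\max\{1,s/q\}$.

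We first decompose the indicator of a set $E$ of pixels with perimeter $L$. Pixels are viewed as unit squares in $[0,N]^2$.

*Step 1: Bending of the boundary.* Every lattice point meets an even number of boundary edges of $E$. The boundary therefore splits into closed lattice walks. Pad each walk with pauses until its length $\ell$ is a power of two. The total length is then at most $2L$.

At level $j$, sample each walk $\gamma$ at the points $v_i=\gamma(is)$, with cyclic indices. Call the walk *live* if $\ell>s$. Otherwise its samples coincide and it is ignored. The number $m_j$ of live walks satisfies $\sum_j2^jm_j\le2L$.

Put $\Delta_i=v_{i+1}-2v_i+v_{i-1}$. Summing also over live walks, define

$$
U_j=\sum_i|\Delta_i|,\qquad U_j'=\sum_{i\text{ odd}}|\Delta_i|,\qquad Q_j=\frac1s\sum_i|v_{i+1}-v_i|^2.
$$

Then $U_j\le4L$ and $Q_0\le2L$. The parallelogram law gives

$$
Q_j-Q_{j+1}=\frac1{2s}\sum_{i\text{ odd}}|\Delta_i|^2.
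$$

There are at most $L/s$ odd indices, so $(U_j')^2\le2L(Q_j-Q_{j+1})$ by Cauchy–Schwarz. Telescoping, and using Cauchy–Schwarz again, gives $\sum_{j=0}^JU_j'\le2L\sqrt{J+1}$.

For even $i$, the second difference at the next level is $\Delta_{i-1}+2\Delta_i+\Delta_{i+1}$. Hence $U_j\le2U_j'+\frac12U_{j+1}$, and summing gives

$$
\sum_{j=0}^JU_j\lesssim L\sqrt J. \tag{A1}
$$

*Step 2: Polygonal approximations.* Round the coordinates of each $v_i$ down to multiples of $h$, and join consecutive points to form closed polygons. In each pixel, mark the point at offset $(\sqrt2/2,\sqrt3/2)$ from its lower left corner. No line through two lattice points contains a marked point. Let $f_j(u)\in\{0,1\}$ be the parity of the total winding number of the polygons about the marked point of $u$. Then $f_0=1_E$.

The difference between the polygons at levels $j$ and $j+1$ is a sum of closed polygons, one for each odd $i$. The vertices of such a polygon are roundings of $v_{i-1}$, $v_i$ and $v_{i+1}$. They lie within distance $r_i=|\Delta_i|/2+3h$ of the segment $[v_{i-1},v_{i+1}]$.

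The winding number vanishes outside this convex neighbourhood. Since $1\le r_i\le4s$, the neighbourhood contains $O(sr_i)$ marked points. Thus

$$
\#\{u:f_j(u)\ne f_{j+1}(u)\}\lesssim sU_j+hL. \tag{A2}
$$

*Step 3: Local descriptions.* Cover the image by a grid of square *cells* of side $bs$, anchored at the origin. Cut each polygon into *arcs* of $b$ edges, counting a shorter polygon as one arc. The number of arcs is $\alpha_j\le2L/(bs)+m_j$. Edges have length at most $3s$, so each arc meets $O(1)$ cells.

Consider an arc and a cell that it meets. Its first vertex relative to the cell, its first edge and its number of edges take $O(\log(2bq))=O(b)$ bits. The remaining vertices are determined by the second differences of the rounded points. Each of these is $h$ times an integer vector of length at most $|\Delta_i|/h+3$, and takes $O(1+|\Delta_i|/h)$ bits in unary.

The *description* of a cell lists the arcs meeting it and the value of $f_j$ at its first pixel. It determines $f_j$ on the cell, by counting crossings along segments between marked points. A cell meeting no arc needs $O(1)$ bits. The descriptions of all other cells have total length $O(B_j)$, where

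$$
B_j=\frac{L+qU_j}s+bm_j.
$$

Set $B_{J+1}=0$. Step 1 gives

$$
\alpha_j\lesssim B_j,\qquad 2^jB_j\lesssim qL,\qquad \sum_{j=0}^J2^jB_j\lesssim LJ. \tag{A3}
$$

Call a cell *heavy* if its description exceeds $n/10$ bits. At level 0 we list the at most $b^2$ pixel values instead whenever this is shorter. For large $C$, no level-0 cell is heavy, and every heavy cell meets an arc.

Let $\tilde f_j$ equal $f_j$, except that it is zero on heavy cells. There are $O(B_j/n)$ heavy cells, so this changes $O(B_jb^2s^2/n)=O(s^2B_j/q)$ pixels. Put $\tilde f_{J+1}=0$ and $d_j=\tilde f_j-\tilde f_{j+1}$. Then

$$
1_E=\sum_{j=0}^Jd_j,
$$

and $d_j$ takes values in $\{0,\pm1\}$. Its support size $A_j$ satisfies $A_J\le N^2$ and

$$
A_j\lesssim sU_j+hL+s^2(B_j+B_{j+1})/q\lesssim sL\qquad(j<J).
$$

Using Eqs. (A1) and (A3), together with $h/s\le2^{-j}+1/q$, we obtain

$$
\sum_j2^{-j}A_j\lesssim(L+NV)\sqrt J,\qquad
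\sum_j\sqrt{A_j}\lesssim N+\sqrt{2^JL}\lesssim N+\frac LV. \tag{A4}
$$

*Step 4: Encoding $d_j$.* We encode $d_j$ as a program for a pen that moves on the level-$j$ cells. There are three self-delimiting instructions.

- A *step* moves to an adjacent cell and takes $O(1)$ bits.
- A *jump* moves at most $2^{J+1}$ cells in each coordinate and takes $O(J)$ bits.
- A *draw* specifies $d_j$ on the current cell. It contains the description of that cell and, if $j<J$, of its parent at level $j+1$. The description of a heavy cell is replaced by a flag.

For large $C$, every instruction has at most $n/4$ bits.

Let $j<J$. By Steps 2 and 3, every cell on which $d_j\ne0$ lies within $O(1)$ cells of a level-$j$ arc. The pen passes through the $O(V^2)$ level-$J$ cells in snake order, using jumps. In each one, it jumps to every live walk that starts there and follows the walk back to its start by steps. Along the way it visits the $O(1)$ cells near each arc, and draws those not yet drawn.

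This uses $O(V^2+m_j)$ jumps and $O(\alpha_j)$ steps and draws. Each parent description appears at most four times. For $j=J$, the pen simply steps through and draws every cell. The program length $H_j$ therefore satisfies

$$
H_j\lesssim J(V^2+m_j)+B_j+B_{j+1},\qquad \sum_j2^jH_j\lesssim(L+NV)J. \tag{A5}
$$

*Step 5: Splitting the programs.* Cut each program between instructions into at most $1+4H_j/n$ segments of at most $n/2$ bits. Each segment draws an array, which we call a *piece*. A piece is determined by its segment, its level and its starting cell. Hence the set $\mathcal D$ of non-zero pieces arising from all sets $E$ has size at most

$$
2^{n/2+1}(J+1)N^2\le2^{n-1}
$$

for large $C$.

The pieces of $d_j$ have disjoint supports, so their Euclidean norms sum to at most $\sqrt{(1+4H_j/n)A_j}$. By Cauchy–Schwarz and Eqs. (A4) and (A5), the sum over all pieces of $1_E$ is at most

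$$
\sum_j\sqrt{A_j}+\frac2{\sqrt n}\Big(\sum_j2^{-j}A_j\Big)^{1/2}\Big(\sum_j2^jH_j\Big)^{1/2}
\lesssim N+\frac LV+\frac{(L+NV)J^{3/4}}{\sqrt n}. \tag{A6}
$$

*Step 6: Grey levels.* Write $x=\int_0^11_{\{x>t\}}\,dt$. The perimeters $L_t$ of the level sets satisfy $\int_0^1L_t\,dt=N\,\mathrm{TV}(x)\le NV$. Integrating Eq. (A6) and dividing by $N$ gives

$$
x=\sum_{d\in\mathcal D}w_d(x)\frac d{\|d\|},\qquad w_d(x)\ge0,\qquad\sum_dw_d(x)\le R,
$$

where $R\lesssim1+VJ^{3/4}/\sqrt n$ does not depend on $x$. The weights are continuous in $x$, because a small change in $x$ alters the level set only for a small set of $t$.

Take the stamps $\pm Rd/\|d\|$. Give the positive stamp probability $w_d(x)/R$, and spread the remaining probability uniformly over all stamps. Since $J\le2\Lambda_0$, the lemma follows. ∎

### 2. Proof of the upper bounds in Theorem 2

Lemma 1 and Eq. (4), with $\sigma=R$, give the bound on $T^*_{\rm ex}$.

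For $T^*$, let $N'$ be the least power of two with $N'\ge8V/\varepsilon^2$. If $N\le N'$, then $\Lambda_0\lesssim\Lambda$ and $\log N\lesssim\log\min\{N,V/\varepsilon\}$, so the exact construction suffices.

Otherwise let $r=N/N'$, and let $x'$ be the average of $x$ over $r\times r$ blocks. Write $S_1$ and $S_2$ for the horizontal and vertical parts of $N\,\mathrm{TV}(x)$. Every integer shift $w$ satisfies

$$
\sum_u|x_u-x_{u+w}|\le|w_1|S_1+|w_2|S_2.
$$

Taking $w=(r,0)$ and $w=(0,r)$ shows that $x'\in\mathcal I(N',V)$. Summing over the fewer than $4r^2$ shifts that occur within a block gives

$$
\|x-x'\|_2^2\le\frac1{2r^2}\sum_{\text{blocks}}\ \sum_{u,v\in\text{block}}|x_u-x_v|\le2rNV.
$$

Hence $\|x-x'\|^2\le2V/N'\le\varepsilon^2/4$.

Apply Lemma 1 at resolution $N'$, enlarge the stamps, and take $T=\lceil4R^2/\varepsilon^2\rceil$. The total error is at most $\varepsilon$. Since $\log(8N'/V)\lesssim\Lambda$ and $\log N'\lesssim\log\min\{N,V/\varepsilon\}$, part (a) follows. ∎

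## Appendix B: Details of the lower bound

We rely on two published results.

**Theorem 6 (Ding and Wirth [15]).** *Let $g_v$ be independent standard Gaussians on $\{-m,\dots,m\}^2$, with $m\ge3$. Then*

$$
\mathbb E\max_A\frac{\sum_{v\in A}g_v}{|\partial A|}\gtrsim(\log m)^{3/4}.
$$

*The maximum is over connected subsets containing the origin, and $|\partial A|$ counts the edges of $\mathbb Z^2$ with exactly one endpoint in $A$.*

**Theorem 7 (Ref. [21], Theorem 4.1.1).** *For Hermitian $d\times d$ matrices $O_i$ and independent standard Gaussians $g_i$,*

$$
\mathbb E\Big\|\sum_ig_iO_i\Big\|_{\rm op}\le\Big(2\ln(2d)\,\Big\|\sum_iO_i^2\Big\|_{\rm op}\Big)^{1/2}.
$$

*Proof of the lower bounds in Theorem 2.* Fix a readout that achieves error $\varepsilon$ with $T$ shots.

*Step 1: Few shots force small stamps.* Let $\mu$ be the point mass at $x\in\mathcal I(N,V)$. Some value of $z$ gives a state $\rho_x$ with $\mathbb E\|\hat X-x\|\le\varepsilon$. Its mean stamp $y_x$ satisfies $\|y_x-x\|\le\varepsilon$ by Jensen's inequality.

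Put $\xi_t=a_{k_t}-y_x$, and let $\tau_t$ be independent uniform signs. Symmetrisation gives

$$
\mathbb E\Big\|\sum_t\tau_t\xi_t\Big\|\le2\,\mathbb E\Big\|\sum_t\xi_t\Big\|\le4T\varepsilon.
$$

Given the $\xi_t$, the norm on the left has second moment $\sum_t\|\xi_t\|^2$, and its fourth moment is at most three times the square of this. By the Hölder and Cauchy–Schwarz inequalities, its conditional mean is at least $\sum_t\|\xi_t\|/\sqrt{3T}$. Thus $\mathbb E\|\xi_1\|\le7\varepsilon\sqrt T$. With $W=\sum_k\|a_k\|\Pi_k$, we obtain

$$
\mathrm{Tr}(W\rho_x)\le R:=7\varepsilon\sqrt T+2. \tag{B1}
$$

*Step 2: Small stamps limit the reachable images.* Let $K$ be a power of two with $V/4\le K\le N$. Divide the image into $K\times K$ blocks, and let $e_i$ be $K$ times the indicator of block $i$. The $e_i$ are orthonormal. Put $g=\sum_ig_ie_i$ with independent standard Gaussians $g_i$, so that $\mathbb E\|g\|\le K$.

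Omit zero stamps and work on the support of $W$. Define

$$
F_k=\|a_k\|\,W^{-1/2}\Pi_kW^{-1/2},\qquad \eta_{ik}=\frac{\langle e_i,a_k\rangle}{\|a_k\|},\qquad O_i=\sum_k\eta_{ik}F_k.
$$

The $F_k$ are positive and sum to the identity. Expanding $\sum_k(\eta_{ik}-O_i)F_k(\eta_{ik}-O_i)\succeq0$ gives $O_i^2\preceq\sum_k\eta_{ik}^2F_k$. Bessel's inequality then gives $\sum_iO_i^2\preceq\mathbb I$. Moreover,

$$
\langle g,y_x\rangle=\mathrm{Tr}\Big(W^{1/2}\rho_xW^{1/2}\sum_ig_iO_i\Big)\le R\,\Big\|\sum_ig_iO_i\Big\|_{\rm op}.
$$

Theorem 7 with $d\le2^n$, together with $\|y_x-x\|\le\varepsilon$, now implies

$$
\mathbb E\sup_{x\in\mathcal I(N,V)}\langle g,x\rangle\le2R\sqrt n+\varepsilon K. \tag{B2}
$$

*Step 3: A lower bound on the same supremum.* Identify images that are constant on the blocks with $K\times K$ images. This preserves total variation, and $\langle g,x\rangle=K^{-1}\sum_ig_ix_i$.

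Choose a power of two $r$ with $r^2\le4K/V<4r^2$. Split the $K\times K$ grid into $B=K^2/r^2\ge KV/4$ boxes of side $r$. In each box, choose a non-empty set $A$ maximising $\sum_{i\in A}g_i/|\partial A|$, and keep it only if the maximum is positive. The positive part of the maximum has mean $\gtrsim\log^{3/4}(2r)$. This follows from Theorem 6 for $r\ge8$, and from considering a single site for smaller $r$.

Let $x$ be the sum of $(KV/B)\,1_A/|\partial A|$ over the kept sets. Its values lie in $[0,1]$ because $|\partial A|\ge4$, and $\mathrm{TV}(x)\le V$ by the triangle inequality. Since $8K/V\le(2r)^3$, there is an absolute constant $c_1\in(0,1]$ such that

$$
\mathbb E\sup_{x\in\mathcal I(N,V)}\langle g,x\rangle\ge c_1V\log^{3/4}(8K/V). \tag{B3}
$$

*Step 4: Choice of $K$.* Assume $\varepsilon\le c_1^2$, and let $K$ be the largest power of two not exceeding $\min\{N,c_1V/(2\varepsilon)\}$. Then $K\ge V/4$ and $\log(8K/V)\ge\max\{1,\Lambda/2\}$. Also, $\varepsilon K$ is at most half of the right side of Eq. (B3). Equations (B2) and (B3) give

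$$
R\gtrsim V\Lambda^{3/4}/\sqrt n.
$$

If $n\le cV^2\Lambda^{3/2}$ with $c$ small enough, then $R\ge4$, and so $7\varepsilon\sqrt T\ge R/2$. This proves part (b).

For exact generators we may take $y_x=x$. The term $\varepsilon K$ is then absent from Eq. (B2), and choosing $K=N$ gives the same bound with $\Lambda_0$. ∎
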